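\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\F}{{\mathbb F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\p}{\partial}
\newcommand{\vs}{\varsigma}
\newcommand{\vt}{\vartheta}
\newcommand{\HF}{\operatorname{HF}}
\newcommand{\Ho}{\operatorname{H}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\htop}{h_{\mathrm{top}}}

\begin{document}

\title[Barcode Entropy, Iterates and Ground Fields]{Barcode Entropy Is Not Homogeneous and Depends on the Ground Field}
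\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barcode entropy is a Floer theoretic counterpart of topological entropy. It is known to be subhomogeneous under iteration and subadditive under products. We show that both inequalities can be strict over any ground field, and that the invariant depends on the field. For every integer $p\geq 2$ we construct a Hamiltonian diffeomorphism of a closed aspherical eight-manifold which has positive barcode entropy over all fields, while its $p$th iterate has zero barcode entropy exactly over the fields in which $p$ is invertible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

This paper concerns the formal properties of barcode entropy. Topological entropy is multiplied by $r$ when a map is replaced by its $r$th iterate, it is additive for direct products, and it involves no choice of coefficients. We prove that each of these three properties fails for the barcode entropy of Hamiltonian diffeomorphisms. In particular, a map with positive barcode entropy can have a square or a cube with zero barcode entropy.

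\subsection{Barcode entropy}
\label{sec:background}
Let $\varphi$ be a Hamiltonian diffeomorphism of a closed symplectic manifold and let $\F$ be a field. Denote by $b_\eps(\varphi;\F)$ the number of bars longer than $\eps$ in the barcode of the Floer complex of $\varphi$, with all free homotopy classes of orbits included. The \emph{barcode entropy}, introduced by \c{C}ineli, Ginzburg and G\"urel in \cite{CGG} with $\F=\Z_2$, is
$$
\hbar(\varphi;\F)=\lim_{\eps\to 0}\,\limsup_{k\to\infty}\frac{\log_2^+ b_\eps(\varphi^k;\F)}{k}.
$$
They proved that $\hbar$ does not exceed the topological entropy $\htop$, that it is at least the entropy of any locally maximal hyperbolic set, and that $\hbar=\htop$ on surfaces. The theory has since been carried over to geodesic and Reeb flows, \cite{FLS,GGM}, and it is surveyed in \cite{CGGM}.

In higher dimensions the two entropies differ: \c{C}ineli found in \cite{Ci} Hamiltonian diffeomorphisms with $\hbar=0<\htop$. The formal properties of $\hbar$ therefore cannot be read off from those of $\htop$. It is shown in \cite{CGG} that
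\begin{equation}
\label{eq:formal}
\hbar(\varphi^r)\leq r\,\hbar(\varphi)
\quad\text{and}\quad
\hbar(\varphi\times\psi)\leq \hbar(\varphi)+\hbar(\psi).
\end{equation}
As far as we know, it has remained open whether these inequalities are always equalities, and whether $\hbar$ depends on $\F$. An individual barcode certainly can depend on $\F$. However, hyperbolic sets, the standard source of exponentially many long bars, are detected by all iterates and over all fields.

\subsection{Main results}
\label{sec:results}
The answers to all three questions follow from one theorem.

\begin{Theorem}
\label{thm:main}
For every integer $p\geq 2$ there exist a closed aspherical symplectic manifold $M$ of dimension eight, a smooth Hamiltonian diffeomorphism $\varphi$ of $M$ and positive constants $\eps_0$ and $c$ such that, for every field $\F$ and every $k\in\N$, the following holds.
\begin{itemize}
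\item[(i)] If $p\nmid k$, or if $p=0$ in $\F$, then $b_\eps(\varphi^k;\F)\geq 2^k$ for all $\eps\in(0,\eps_0)$.
\item[(ii)] If $p\mid k$ and $p\neq 0$ in $\F$, then $b_\eps(\varphi^k;\F)\leq ck^2$ for all $\eps>0$.
\end{itemize}
\end{Theorem}

Part (ii) is proved in Section \ref{sec:upper} and part (i) in Section \ref{sec:lower}. The next statement is immediate.

\begin{Corollary}[Iterates and fields]
\label{cor:iterates}
In the setting of Theorem \ref{thm:main}, $\hbar(\varphi^r;\F)=0$ when $p\mid r$ and $p\neq 0$ in $\F$, and $\hbar(\varphi^r;\F)\geq r$ in all other cases.
\end{Corollary}

For instance, with $p=3$ we have
$$
\hbar(\varphi;\Z_2)>0,\qquad \hbar(\varphi^3;\Z_2)=\hbar(\varphi^3;\Q)=0,\qquad \hbar(\varphi^3;\Z_3)>0.
$$
Since $p$ need not be prime, every non-empty finite set of primes is exactly the set of characteristics in which some Hamiltonian diffeomorphism has positive barcode entropy. The theorem also shows that the upper limit in the definition of $\hbar$ is in general not a limit.

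\begin{Corollary}[Products]
\label{cor:products}
Let $\varphi$ be as in Theorem \ref{thm:main} and assume that $p\neq 0$ in $\F$. Then there exists a Hamiltonian diffeomorphism $\psi$ of $\T^2$ such that
$$
\hbar(\varphi\times\psi;\F)\leq\max\{\hbar(\varphi;\F),\hbar(\psi;\F)\}
<\hbar(\varphi;\F)+\hbar(\psi;\F).
$$
\end{Corollary}

Thus, over any given field, both inequalities in \eqref{eq:formal} can be strict. This corollary is proved in Section \ref{sec:pf-products}.

\begin{Remark}
The construction works in every even dimension greater than six; see Remark \ref{rmk:variants}. It relies on a symplectic form with incommensurable periods, and we make no claim about rational symplectic manifolds or about dimensions four and six.
\end{Remark}

Here is the idea of the example. The manifold $M$ is a flat symplectic bundle over $\T^4$, and the Hamiltonian is pulled back from the base, where it has a horseshoe. The orbits responsible for exponential growth are forced to wind around two circles in the base. The holonomy along the first circle comes from a symplectic flow whose only periodic points form two stationary tori, and these tori have local Floer homology only in characteristics dividing $p$. The holonomy along the second circle has order $p$ and rotates the normal planes of the tori, which makes them visible over every field. An orbit of period $k$ goes around the second circle exactly $k$ times, so the rotation is absent precisely when $p\mid k$.

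The use of irrational holonomy to remove periodic orbits goes back to Zehnder, \cite{Ze}, and the closest earlier example known to us is that of \cite{Ci}. The torsion we exploit is a relative of the $\Z_2$-torsion carried by bad orbits; see \cite{BO}. The lower bound follows the counting scheme of \cite{CGG} and uses the crossing energy argument of Ginzburg and G\"urel, \cite[Thm.\ 6.1]{GG:PR}. Our orbits do not lie in an isolated invariant set, and the extra directions require a separate estimate.

\section{Preliminaries}
\label{sec:prelim}
In this section we fix conventions and relate the number of long bars to local Floer homology. The field $\F$ is suppressed in the notation.

\subsection{Conventions and notation}
\label{sec:conventions}
Throughout, $(M,\omega)$ is a closed symplectic manifold with $\pi_2(M)=0$, and $\T^n=\R^n/\Z^n$. The vector field of a Hamiltonian $H$ is given by $i_{X_H}\omega=-dH$ and its time-one map is $\varphi_H$. We write $H^{\natural k}$ for a one-periodic Hamiltonian $H$ viewed as $k$-periodic. Given a compatible almost complex structure $J$, a \emph{Floer cylinder} for $H^{\natural k}$ is a finite energy solution $u\colon\R\times\R/k\Z\to M$ of
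$$
\p_\sigma u+J\big(\p_t u-X_H(u)\big)=0,
\qquad E(u)=\int|\p_\sigma u|^2\,d\sigma\,dt .
$$
We will use the following standard estimate; see \cite[Sect.\ 1.5]{Sa} and \cite[Sect.\ 5.2]{GG:PR}. For fixed $H$ and $J$ and every $\delta>0$, there exists $e(\delta)>0$, \emph{independent of $k$}, such that
\begin{equation}
\label{eq:sup}
E(u)<e(\delta)\ \Longrightarrow\ \sup|\p_\sigma u|<\delta .
\end{equation}

Moduli spaces are oriented by means of the determinant lines of the asymptotic operators, with no additional twist by a local system; see \cite{FH} and \cite[Ch.\ 1]{Ab}. These lines depend only on the linearized flow along an orbit. Over $\Z_2$, orientations play no role.

\subsection{Counting bars}
\label{sec:bars}
We follow \cite{CGG,UZ}. Let $\Lambda_0$ be the valuation ring of formal sums $\sum a_iT^{\lambda_i}$ with $a_i\in\F$ and $0\leq\lambda_i\to\infty$. When $H$ is non-degenerate, its Floer complex is the free $\Lambda_0$-module generated by all one-periodic orbits, and the differential $\p$ counts Floer cylinders with weights $\pm T^{E(u)}$. Let $d$ be the number of generators and let $T^{\beta_1},\ldots,T^{\beta_r}$ be the non-zero entries of the Smith normal form of $\p$. The barcode consists of $d-2r$ infinite bars and $r$ finite bars of lengths $\beta_i$. Setting
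$$
d_\eps=d-2\,\#\{i\mid\beta_i\leq\eps\},
$$
we have
\begin{equation}
\label{eq:d-eps}
b_\eps\leq d_\eps\leq 2b_\eps .
\end{equation}
The entries with $\beta_i\leq\eps$ are determined by $\p$ modulo the terms of valuation greater than $\eps$. Hence $d_\eps$ depends only on the matrix counting the cylinders of energy at most $\eps$, and $d_\eps$ is additive when this matrix is block diagonal.

The complex splits according to free homotopy classes. For a set $\alpha$ of classes we write $b_\eps^\alpha$ for the corresponding count. By stability of barcodes,
\begin{equation}
\label{eq:stability}
b^\alpha_{\eps+2\delta}(H)\leq b^\alpha_\eps(H')
\quad\text{when}\quad \int\max_M|H_t-H'_t|\,dt\leq\delta .
\end{equation}
For a degenerate $H$, the number $b_\eps(\varphi_H)$ is defined as the lower limit of $b_\eps(\tilde H)$ over non-degenerate $\tilde H\to H$ in the $C^\infty$-topology. All of this applies verbatim to $k$-periodic Hamiltonians.

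\subsection{Local Floer homology}
\label{sec:local}
By a \emph{fixed component} of a symplectomorphism $\varphi$ we mean a closed connected submanifold $C$ which is an open subset of $\Fix(\varphi)$. No non-degeneracy is assumed in the normal directions. The local Floer homology $\HF(\varphi,C)$ is the homology over $\F$ of the complex generated by the orbits into which $C$ splits under a small non-degenerate perturbation. Its differential counts the Floer cylinders staying close to the orbits through $C$. We ignore the grading. The following properties are standard; see \cite{Fl,McL,Po} and, for the model case of a point, \cite{GG:gap}.
\begin{itemize}
\item[(LF1)] $\HF(\varphi,C)$ depends only on the germ of $\varphi$ along $C$. It is constant in a family of symplectic germs for which $C$ is the entire fixed point set in a common neighborhood of $C$.
\item[(LF2)] $\HF(\varphi\times\varphi',C\times C')\cong\HF(\varphi,C)\otimes\HF(\varphi',C')$, and a non-degenerate fixed point has one-dimensional local homology.
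\item[(LF3)] Let $C\subset\{f=0\}$ be an isolated critical submanifold of a function $f$, and let $\varphi$ be the flow of $X_f$ for a small positive time. Then $\HF(\varphi,C)$ is the local Morse homology $\Ho_*\big(\{f\leq 0\},\{f\leq 0\}\setminus C\big)$.
\end{itemize}

A Floer cylinder $u$ is \emph{asymptotic to $C$} if, at one of the two ends, the $C^0$-distance from the loop $u(\sigma,\cdot)$ to the set of orbits through $C$ tends to zero. With $J$ fixed, we call $C$ \emph{$\eps_0$-separated} if every such cylinder has either $E(u)=0$ or $E(u)\geq\eps_0$. The first part of the next lemma extends to fixed components the way long bars are counted in \cite{CGG}.

\begin{Lemma}
\label{lemma:count}
Let $C_1,\ldots,C_n$ be distinct fixed components of $\varphi_H$ and set $D=\sum\dim\HF(\varphi_H,C_i)$.
\begin{itemize}
\item[(a)] If all $C_i$ are $\eps_0$-separated, then $b_\eps(\varphi_H)\geq D/2$ for every $\eps\in(0,\eps_0)$.
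\item[(b)] If the orbits through $C_1,\ldots,C_n$ are exactly the orbits of $H$ in a set of classes $\alpha$, then, for every $\eps>0$, we have $b^\alpha_\eps(\tilde H)\leq D$ for all non-degenerate $\tilde H$ close enough to $H$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $W_i$ be small, disjoint, closed $C^0$-neighborhoods of the sets of orbits through $C_i$ in the loop space, containing no other orbits of $H$. On $W_i$ the action is single-valued, and it is constant on the orbits through $C_i$.

Assume that all $C_i$ are $\eps_0$-separated and fix $\eps<\eps_0$. When a regular pair $(\tilde H,\tilde J)$ is close to $(H,J)$, every cylinder of energy at most $\eps$ with one end in $W_i$ stays in $W_i$. Otherwise, take such cylinders for a sequence of pairs converging to $(H,J)$, and translate them so that they first reach $\p W_i$ at $\sigma=0$. There is no bubbling. In the limit we obtain a cylinder for $(H,J)$ with $0<E\leq\eps$, half of which lies in $W_i$. It is asymptotic to $C_i$, which is a contradiction.

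Thus the matrix counting the cylinders of energy at most $\eps$ has one diagonal block for each $C_i$ and one more block for the remaining generators. The energy of a cylinder in $W_i$ is the action difference of its ends, and all these differences are below $\eps$ once $\tilde H$ is close to $H$. The $i$th block is therefore the local Floer complex of $C_i$ with its action filtration, and all of its finite bars are shorter than $\eps$. It contributes $\dim\HF(\varphi_H,C_i)$ to $d_\eps$. Now (a) follows from \eqref{eq:d-eps}.

Every fixed component $C_i$ is $\eps_0$-separated for some $\eps_0>0$. Indeed, by \eqref{eq:sup}, each loop of a cylinder with very small energy is close to an orbit. So such a cylinder asymptotic to $C_i$ cannot leave $W_i$, and then its energy is zero. In the setting of (b) there are no remaining generators in the classes $\alpha$, and the argument above gives $b_\eps^\alpha(\tilde H)\leq D$ for small $\eps$. This suffices, since $b^\alpha_\eps$ is non-increasing in $\eps$.
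\end{proof}

\section{The construction}
\label{sec:construction}
Fix an integer $p\geq2$. We describe in turn the fiber $N$, the bundle $M$ and the Hamiltonian.

\subsection{The fiber}
\label{sec:fiber}
Let $\pi\colon X\to\T^2$ be a cyclic $p$-fold covering branched over two points, with monodromy $1$ and $-1\in\Z_p$ around them, and let $\rho$ generate the deck group. Choose a $\rho$-invariant area form $\omega_X$ on $X$ and a constant one-form $\eta$ on $\T^2$ whose kernel has irrational slope. The vector field $\xi$ defined by $i_\xi\omega_X=\pi^*\eta$ generates a symplectic flow $g^t$ commuting with $\rho$.

The field $\xi$ vanishes only at the two ramification points. Every other orbit is mapped by $\pi$ monotonically into a line of irrational slope, and hence it is not periodic. Near a ramification point there is a complex coordinate $z$ in which $\rho$ is multiplication by a primitive $p$th root of unity and
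$$
\xi=X_f,\qquad f=\operatorname{Re}z^p .
$$
On a small punctured disk $0<|z|\leq r_0$, the derivative of $\operatorname{Im}z^p$ along $\xi$ does not vanish. It follows that $z=0$ is the only orbit of the flow contained in the disk $|z|\leq r_0$.

Set
$$
N=(X\times\T^2)/\Z_p,
$$
where the generator acts by $\rho$ on $X$ and by the translation by $(1/p,0)$ on $\T^2$. This is a closed aspherical four-manifold, and the product symplectic form descends to a form $\omega_N$. The maps $g^t$ and $\rho$, acting on the first factor, descend to $N$, and we keep the notation for them and for $\xi$ and $f$. The ramification points give rise to two tori $Z_0$ and $Z_1$ in $N$.

\begin{Lemma}
\label{lemma:fiber}
Let $m,l\in\Z$ and consider the symplectomorphism $\Phi=g^m\rho^l$ of $N$.
\begin{itemize}
\item[(a)] If $p\nmid l$, then $\Fix(\Phi)=Z_0\cup Z_1$ and $\dim\HF(\Phi,Z_i)=4$.
\item[(b)] If $p\mid l$ and $m\neq0$, then $\Fix(\Phi)=Z_0\cup Z_1$. Here $\HF(\Phi,Z_i)=0$ when $p\neq0$ in $\F$, and $\dim\HF(\Phi,Z_i)=4$ when $p=0$ in $\F$.
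\item[(c)] If $p\mid l$ and $m=0$, then $\Phi$ is the identity and $\HF(\Phi,N)\cong\Ho_*(N)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Part (c) is (LF3) for the zero function. Since $\Z_p$ acts freely on $\T^2$, a point of $N$ is fixed by $g^t\rho^l$ if and only if its $X$-coordinate is. For $t\neq0$, such a point is fixed by $g^{pt}$, and hence it lies in $Z_0\cup Z_1$. The same conclusion holds when $t=0$ and $p\nmid l$, because the deck group acts freely away from the ramification points.

In case (a), we can thus use (LF1) to replace $\Phi$ by $\rho^l$. In equivariant Darboux coordinates on $X$, the map $\rho^l$ is a rotation by an angle in $(0,2\pi)$. Rotations commute with $\rho$, so they act on a neighborhood of $Z_i$ in $N$. Decreasing the angle and applying (LF1) and (LF3) to the squared distance to $Z_i$, we obtain $\HF(\Phi,Z_i)\cong\Ho_*(Z_i)$.

In case (b), $\Phi=g^m$, and by (LF1) we can replace $m$ by a small number of the same sign. Suppose that $m>0$; otherwise use $-f$ in place of $f$. In a normal disk to $Z_i$, the set $\{f\leq0\}$ is a union of $p$ sectors, which $\rho$ permutes cyclically. Hence, near $Z_i$, the set $\{f\leq0\}$ retracts onto $Z_i$, and the inclusion of $\{f\leq0\}\setminus Z_i$ into it is homotopy equivalent to the covering
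$$
\T^2\to\T^2,\qquad (a,b)\mapsto(pa,b).
$$
The induced map in homology is diagonal with entries $1,1,p,p$. By the exact sequence of the pair, the relative homology is zero when $p\neq0$ in $\F$ and four-dimensional otherwise. It remains to apply (LF3).
\end{proof}

\subsection{The bundle}
\label{sec:bundle}
Let $(\theta,s,x,y)$ be the coordinates on $\R^4$ and equip $N\times\R^4$ with the form
$$
\omega=\omega_N+ds\wedge d\theta+dy\wedge dx .
$$
The manifold $M$ is the quotient of $N\times\R^4$ by the free symplectic $\Z^4$-action for which
\begin{equation}
\label{eq:gluing}
[q,\,\theta+m,\,s+m',\,x+l,\,y+l']=[g^m\rho^l(q),\,\theta,\,s,\,x,\,y]
\end{equation}
for all integers $m,m',l,l'$. It is a closed aspherical symplectic manifold and a flat $N$-bundle $\pr\colon M\to\T^4$.

A loop in $\T^4$ has \emph{type} $(m,l)$ if its winding numbers in $(\theta,s,x,y)$ are $(m,0,l,0)$. The type of a loop in $M$ is that of its projection. Let $G$ be a $k$-periodic Hamiltonian on $\T^4$ with time-$k$ map $\chi$. The flow of $G\circ\pr$, lifted to $N\times\R^4$, does not move the $N$-coordinate. Hence, by \eqref{eq:gluing}, over a small ball around a fixed point of $\chi$ whose orbit has type $(m,l)$, the time-$k$ map of $G\circ\pr$ is
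\begin{equation}
\label{eq:product}
g^m\rho^l\times\chi .
\end{equation}

\subsection{The Hamiltonian}
\label{sec:hamiltonian}
Let $P(y)$ be a smooth function on $\R/\Z$ such that $P'=1$ on $[0,1/2]$, while on $[1/2,1]$ the derivative $P'$ first strictly decreases and then strictly increases. We refer to $\{0\leq y\leq1/2\}$ as the \emph{band}. Let $Q_t(x,y)$ be a one-periodic Hamiltonian on $\T^2$, supported in an embedded disk in the interior of the band, whose time-one map has a horseshoe $\Xi$. By this we mean a locally maximal hyperbolic set on which the map is conjugate to the full shift on two symbols.

Let $\gamma(s)$ be a smooth function on $\R/\Z$ supported in $(1/10,2/5)$ and equal to $1$ on $[1/5,3/10]$. Fix an integer $A>1+\max|\gamma'|\cdot\max|Q|$. Choose a smooth function $h(s)$ on $\R/\Z$ such that
$$
h'(s)=A+s-1/4\quad\text{on }[1/10,2/5]
$$
and the circle is a union of finitely many intervals on which $h'$ is strictly monotone. We set
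$$
K_t(\theta,s,x,y)=h(s)+P(y)+\gamma(s)\,Q_t(x-t,y),
\qquad H=K\circ\pr,\qquad\varphi=\varphi_H .
$$

The flow of $K$ has the following properties.
\begin{itemize}
\item[(K1)] The coordinate $s$ is conserved, and $\dot\theta=h'+\gamma'Q>0$ when $s\in\supp\gamma$.
\item[(K2)] The band is invariant. In the moving coordinates $(x-t,y)$, the motion in the band is the flow of $\gamma(s)Q_t$, which is supported in a disk. Hence a $k$-periodic orbit in the band has type $(m,k)$ for some $m$.
\item[(K3)] Outside the band, $K=h(s)+P(y)$ and $y$ is conserved.
\end{itemize}
In particular, every $k$-periodic orbit has some type $(m,l)$ with $|m|,|l|\leq c_1k$, where $c_1$ does not depend on $k$.

\section{The upper bound}
\label{sec:upper}

The orbits affected by $Q$ have $l=k$ and $m\neq0$. When $p\mid k$, they are made invisible by Lemma \ref{lemma:fiber}(b), however complicated their dynamics may be. The remaining orbits come from an integrable system.

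\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Assume that $p\mid k$ and that $p\neq0$ in $\F$. Fix a type $(m,l)$. Let $G$ be a $k$-periodic Hamiltonian on $\T^4$ whose orbits of type $(m,l)$ are non-degenerate, and let $n(G)$ be their number. By \eqref{eq:product}, (LF2) and Lemma \ref{lemma:fiber}, the orbits of $G\circ\pr$ of this type form finitely many fixed components. Their local Floer homology has total dimension $n(G)\,D_{m,l}$, where $D_{m,l}$ equals $8$, $0$ or $\dim\Ho_*(N)$ in cases (a), (b) or (c) of that lemma, respectively.

We claim that there are such Hamiltonians $G$ arbitrarily close to $K^{\natural k}$ with
\begin{equation}
\label{eq:claim}
n(G)\,D_{m,l}\leq c_2,
\end{equation}
where $c_2$ is independent of $k$, $m$, $l$ and $\F$.

If $l=k$ and $m\neq0$, then $D_{m,l}=0$, and any non-degenerate $G$ will do.

Otherwise $m=0$ or $l\neq k$. By (K1) and (K2), the compact set of orbits of $K^{\natural k}$ of type $(m,l)$ is then disjoint from $\{s\in\supp\gamma\}$ or from the band, respectively. So, for any small perturbation of $K^{\natural k}$, all orbits of this type lie in the region where $K=h(s)+P(y)$. For $K$ itself they are given by
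\begin{equation}
\label{eq:tori}
h'(s)=m/k,\qquad P'(y)=l/k .
\end{equation}
Let $\nu$ bound the number of intervals of monotonicity of $h'$ and of $P'$. Subtract from $h'$ a small multiple of a function with zero mean which is equal to $1$ near the solution set of the first equation, and do the same for $P'$. By Sard's theorem, we can arrange that each equation in \eqref{eq:tori} has only simple roots, and then it has at most $\nu$ of them. The orbits of type $(m,l)$ now form at most $\nu^2$ Morse--Bott two-tori. A further small perturbation splits each torus into four non-degenerate orbits. Thus $n(G)\leq4\nu^2$. Since $\dim\Ho_*(N)$ is bounded independently of the field, \eqref{eq:claim} follows.

Now let $\eps>0$ and let $\alpha$ be the set of free homotopy classes in $M$ of type $(m,l)$. By \eqref{eq:claim} and Lemma \ref{lemma:count}(b), there are non-degenerate Hamiltonians on $M$, arbitrarily close to $H^{\natural k}$, with $b^\alpha_{\eps/2}\leq c_2$. By \eqref{eq:stability}, $b_\eps^\alpha(\tilde H)\leq c_2$ for \emph{all} non-degenerate $\tilde H$ close to $H^{\natural k}$. The orbits of such a Hamiltonian $\tilde H$ have only the types which occur for $H^{\natural k}$. Summing over the types, we obtain
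$$
b_\eps(\varphi^k)\leq c_2(2c_1k+1)^2,
$$
as required.
\end{proof}

\section{Crossing energy and the lower bound}
\label{sec:lower}

For $|s-1/4|\leq1/20$, the Hamiltonian $K$ splits as
$$
K_t=h(s)+L_t(x,y),\qquad L_t(x,y)=P(y)+Q_t(x-t,y).
$$
On the band $\varphi_L=\varphi_Q$, so $\Xi$ is a horseshoe of $\varphi_L$. For each of the $2^k$ points $w\in\Xi$ fixed by $\varphi_L^k$, set
$$
C_w=\big\{[q,\theta,1/4,w]\;\big|\;q\in Z_0,\ \theta\in\R\big\}\subset M .
$$
Since $h'(1/4)=A$ is a non-zero integer, $h''(1/4)=1$ and $w$ is hyperbolic, this three-torus is a fixed component of $\varphi^k$. We first show that these components are separated uniformly in $k$, and then calculate their local homology.

\subsection{Crossing energy}
\label{sec:crossing}
Pick a smooth family $J_\theta$, $\theta\in\R$, of $\rho$-invariant compatible almost complex structures on $N$ with $g^1_*J_{\theta+1}=J_\theta$. For instance, $J_\theta=g^{-\theta}_*J_0$ will do, and we make this choice. On $N\times\R^4$ take the direct sum of $J_\theta$ and the standard structure $\p_s\mapsto\p_\theta$, $\p_y\mapsto\p_x$. By \eqref{eq:gluing}, it descends to a compatible almost complex structure $J$ on $M$.

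\begin{Proposition}
\label{prop:gap}
There exists $\eps_0>0$ such that, for every $k\in\N$, all components $C_w$ of $\Fix(\varphi^k)$ are $\eps_0$-separated.
\end{Proposition}

We need the following elementary observation. It is the mechanism behind the crossing energy theorems of \cite{GG:PR} and \cite{CGG}, and we include the short proof.

\begin{Lemma}
\label{lemma:trap}
Let $V_t$ be a one-periodic vector field on a closed Riemannian manifold $B$. Let $U\subset S^1\times B$ be a compact set such that every integral curve $\R\to B$ with graph in $U$ has its graph in the interior of $U$. Then there exists $\delta>0$ with the following property. Let $v(\sigma,t)$ be a smooth map $\R^2\to B$, periodic in $t$ with some integer period, such that $|\p_tv-V_t(v)|\leq\delta$ everywhere. If the graph of $v(\sigma,\cdot)$ lies in $U$ for one $\sigma$, then it lies in $U$ for all $\sigma$.
\end{Lemma}

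\begin{proof}
For small $\delta$, no curve $\zeta\colon\R\to B$ with $|\dot\zeta-V_t(\zeta)|\leq\delta$ and graph in $U$ meets $\p U$. For otherwise, after integer shifts of time, a sequence of such curves with $\delta\to0$ would meet $\p U$ at times in $[0,1]$. By the Arzel\`a--Ascoli theorem, a subsequence would converge to an integral curve whose graph lies in $U$ and meets $\p U$. Hence, for small $\delta$, the set of $\sigma$ for which the graph of $v(\sigma,\cdot)$ lies in $U$ is both open and closed.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
Lemma \ref{lemma:trap} does not apply to $M$ directly, because every level of $s$ is invariant. We first use the convexity of $h$ to keep a cylinder near the level $s=1/4$. After this the Floer equation decouples, and the lemma takes care of the other components.

Let $u$ be a Floer cylinder for $H^{\natural k}$ asymptotic to $C_w$, say as $\sigma\to-\infty$; the other case is symmetric. We assume that $E=E(u)$ is small and prove that $E=0$. All smallness requirements below are independent of $k$ and $w$. Lift $u$ to a map $(q,\theta,s,x,y)\colon\R^2\to N\times\R^4$. The loops $u(\sigma,\cdot)$ have type $(Ak,k)$, so the functions
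$$
\vs=s-1/4\quad\text{and}\quad\vt=\theta-At
$$
are $k$-periodic in $t$. We choose the lift so that $\vs\to0$ as $\sigma\to-\infty$. Denote by $\|\cdot\|$ the norm in $L^2(\R/k\Z)$.

\smallskip
\emph{Step 1: the $(\theta,s)$-component.} As long as $|\vs|\leq1/20$, the Floer equation gives
\begin{equation}
\label{eq:linear}
\vs_\sigma=\vt_t-\vs,\qquad\vt_\sigma=-\vs_t .
\end{equation}
Suppose that $\max_t|\vs(\sigma,t)|$ reaches $1/20$ for the first time at $\sigma=\sigma_0$. For $\sigma\leq\sigma_0$ set
$$
a(\sigma)=\int_0^k\Big(\frac{\vs^2}{2}-\vs\,\vt_t\Big)\,dt
=-\frac12\|\vs\|^2-\int_0^k\vs\,\vs_\sigma\,dt .
$$
Integrating by parts and using \eqref{eq:linear}, we find that
$$
a'=-\|\vs_\sigma\|^2-\|\vt_\sigma\|^2 .
$$
As $\sigma\to-\infty$, the function $\vs$ tends to zero uniformly and $\vs_\sigma$ stays bounded by \eqref{eq:sup}, so $a\to0$. Therefore $|a|\leq E$.

Choose $\sigma_1\in[\sigma_0-1,\sigma_0]$ with $\|\vs_\sigma\|^2+\|\vt_\sigma\|^2\leq E$ at $\sigma_1$. There we have $\|\vs\|^2\leq2E+2\sqrt E\,\|\vs\|$, whence $\|\vs\|\leq3\sqrt E$. Also $\|\vs_t\|=\|\vt_\sigma\|\leq\sqrt E$. Consequently,
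$$
\max_t\vs(\sigma_1,t)^2\leq\frac{\|\vs\|^2}{k}+2\,\|\vs\|\,\|\vs_t\|\leq15E,
$$
and so
$$
1/20=\max_t|\vs(\sigma_0,t)|\leq4\sqrt E+\sup|\p_\sigma u| .
$$
By \eqref{eq:sup}, this is impossible when $E$ is small.

Thus $|\vs|<1/20$, and \eqref{eq:linear} holds on the entire cylinder. Take $\sigma_j\to+\infty$ along which $\|\vs_\sigma\|$ and $\|\vt_\sigma\|$ tend to zero. By \eqref{eq:linear}, $\|\vs_t\|$ and the mean value of $\vs$ also tend to zero, and hence $a(\sigma_j)\to0$. The function $a$ is monotone and tends to zero at both ends, so $a'\equiv0$. We conclude that
$$
s\equiv1/4\quad\text{and}\quad\theta=\theta_0+At
$$
for a constant $\theta_0$.

\smallskip
\emph{Step 2: the $(x,y)$-component.} By Step 1, $u_1=(x,y)$ is a Floer cylinder for $L^{\natural k}$ on $\T^2$, asymptotic to the orbit $w(t)$ of $w$. Let $\Xi_t$ be the image of $\Xi$ under the time-$t$ map of $L$. Take $B=\T^2\times\T^2$, $V=(X_L,X_L)$ and
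$$
U=\big\{(t,\zeta,\zeta')\;\big|\;\operatorname{dist}(\zeta,\zeta')\leq r,\ \operatorname{dist}(\zeta',\Xi_t)\leq r\big\}.
$$
The set $\Xi$ is locally maximal and $\varphi_L$ is expansive on it. Hence we can fix a small $r>0$ so that every integral curve with graph in $U$ satisfies $\zeta(t)=\zeta'(t)\in\Xi_t$. Thus Lemma \ref{lemma:trap} applies.

We have $|\p_tu_1-X_L|=|\p_\sigma u_1|$. By \eqref{eq:sup} and the lemma, applied to the map $(u_1(\sigma,t),w(t))$, the cylinder $u_1$ stays within distance $r$ of $w(t)$ when $E$ is small. Along suitable sequences $\sigma\to\pm\infty$, the loops $u_1(\sigma,\cdot)$ converge smoothly to orbits, and by the choice of $r$ both of these orbits are $w(t)$. The action is single-valued on the loops which are $r$-close to $w(t)$. Therefore $u_1$ has zero energy.

\smallskip
\emph{Step 3: the $N$-component.} The map $q$ satisfies
$$
\p_\sigma q+J_{\theta_0+At}\,\p_tq=0,\qquad q(\sigma,t+k)=g^{-Ak}\rho^{-k}\big(q(\sigma,t)\big).
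$$
Set $v(\sigma,t)=g^{\theta_0+At}\big(q(\sigma,t)\big)$. Then
$$
\p_\sigma v+J_0\big(\p_tv-A\xi(v)\big)=0,\qquad v(\sigma,t+k)=\rho^{-k}\big(v(\sigma,t)\big).
$$
In particular, $v$ is $pk$-periodic in $t$. The norm of $\p_\sigma v$ with respect to $J_0$ equals the norm of the $N$-component of $\p_\sigma u$.

Let $W$ be the disk bundle $\{|z|\leq r_0\}$ around $Z_0$. By Section \ref{sec:fiber}, the only integral curves of $A\xi$ contained in $W$ are the points of $Z_0$. For very negative $\sigma$, the loop $v(\sigma,\cdot)$ lies in $W$. By \eqref{eq:sup} and Lemma \ref{lemma:trap} with $U=S^1\times W$, the image of $v$ lies in $W$ when $E$ is small. There $v$ is a Floer cylinder for the Hamiltonian $Af$. Along suitable sequences $\sigma\to\pm\infty$, its loops converge to constant loops in $Z_0$, where $f=0$. Its energy is therefore the integral of $\omega_N$ over a sphere, and this integral vanishes since $\pi_2(N)=0$.

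The energy of $u$ is the sum of the energies of its three components. Hence $E=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(i)}
\label{sec:pf-lower}
We claim that
\begin{equation}
\label{eq:Cw}
\HF(\varphi^k,C_w)\cong\HF\big(g^{Ak}\rho^k,Z_0\big)\otimes\Ho_*(S^1).
\end{equation}
Near $Z_0$ the holonomy $g$ is Hamiltonian, and we can untwist it. Put
$$
q'=g^\theta(q),\qquad s'=s-1/4-f(q').
$$
By \eqref{eq:gluing}, $(q',\theta,s')$ and $(x,y)$ identify a neighborhood of $C_w$ with a neighborhood of $Z_0\times S^1\times\{0\}\times\{w\}$ in $N\times S^1\times\R\times\T^2$. The pull-back of $\omega_N$ by $q'$ is $\omega_N+df\wedge d\theta$. Hence $\omega$ is the product form in these coordinates.

In this neighborhood $h'(s)=A+s'+f$, and $Ak$ is an integer. Thus $\varphi^k$ is the product of $\varphi_L^k$ and the map
$$
(q',\theta,s')\mapsto\Big(\rho^kg^{k(A+s'+f)}(q'),\ \theta+k(s'+f),\ s'\Big).
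$$
This map is $\rho^k$ composed with the time-$k$ flow of $G_1$, where
$$
G_\lambda=Af+\tfrac12(s'+\lambda f)^2,\qquad\lambda\in[0,1].
$$
Replace $G_1$ by $G_\lambda$. At a fixed point near $Z_0\times S^1\times\{0\}$, the $\theta$-coordinate forces $s'+\lambda f=0$. Then $q'$ is fixed by $\rho^kg^{Ak}$, so $q'\in Z_0$ and $s'=0$. By (LF1), we may therefore take $\lambda=0$. The germ is then the product of $g^{Ak}\rho^k$, the twist $(\theta,s')\mapsto(\theta+ks',s')$ and $\varphi_L^k$. By (LF1) and (LF3), the local homology of the twist along $\{s'=0\}$ is $\Ho_*(S^1)$. Since $w$ is non-degenerate, \eqref{eq:Cw} follows from (LF2).

If $p\nmid k$, or if $p=0$ in $\F$, then $\dim\HF(\varphi^k,C_w)=8$ by \eqref{eq:Cw} and Lemma \ref{lemma:fiber}. There are $2^k$ components $C_w$, and they are $\eps_0$-separated by Proposition \ref{prop:gap}. Lemma \ref{lemma:count}(a) gives $b_\eps(\varphi^k)\geq4\cdot2^k$ for $\eps<\eps_0$. The proof of Theorem \ref{thm:main} is complete. \qed

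\begin{Remark}
\label{rmk:variants}
Replacing the factor $\T^2$ in the definition of $N$ by $\T^{2j}$, we obtain examples in every dimension $6+2j$, $j\geq1$, with the same proof.
\end{Remark}

\subsection{Proof of Corollary \ref{cor:products}}
\label{sec:pf-products}
We choose $\psi$ so that its barcode is large only at the times when that of $\varphi$ is small. Let $Q'_t$ be a one-periodic Hamiltonian on $\T^2$ invariant under the translation $x\mapsto x+1/p$. We require $Q'$ to be supported in $p$ disjoint disks inside the band, permuted cyclically by this translation, and its time-one map to have a horseshoe in each disk. Let $\psi$ be the time-one map of the one-periodic Hamiltonian
$$
P(y)/p+Q'_t(x-t/p,y).
$$

The map $\psi^p$ has a horseshoe. Its periodic points are non-degenerate, and they are uniformly separated by the argument in Step 2 of the proof of Proposition \ref{prop:gap}. So $\hbar(\psi;\F)>0$ by Lemma \ref{lemma:count}(a).

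When $p\nmid k$, the map $\psi^k$ has no fixed points in the band: it permutes the disks non-trivially and translates their complement. Outside the band, the orbits with winding number $l$ in $x$ are given by $P'(y)=pl/k$. As in Section \ref{sec:upper}, for each of the $O(k)$ values of $l$ a small perturbation leaves a bounded number of non-degenerate orbits. Hence $b_\eps(\psi^k)=O(k)$ when $p\nmid k$.

The Floer complex of a product is the tensor product of the Floer complexes. Each pair of bars gives rise to at most two bars, whose length is the smaller of the two lengths. Therefore
$$
b_\eps(\varphi^k\times\psi^k)\leq2\,b_\eps(\varphi^k)\,b_\eps(\psi^k).
$$
By Theorem \ref{thm:main}(ii) and the preceding paragraph, for every $k$ one of the two factors on the right is $O(k^2)$. This proves the first inequality of the corollary. The second holds because both barcode entropies are positive and, being bounded by the topological entropy, finite. \qed

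\end{document}
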